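\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Sharp conditions for existence and uniqueness\\ of recursive utilities without boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the recursion that defines robust preferences, and Epstein--Zin preferences with unit elasticity of substitution, in stationary Markov environments with unbounded utility growth. We determine exactly which distributions of utility growth guarantee existence, and exactly which guarantee uniqueness in each class of value functions defined by an exponential moment. At the critical exponent, uniqueness is decided by a logarithmic integral of the tail. For a given law of motion, a single test value separates existence from non-existence. The sufficient conditions based on exponential moments extend to models of learning and ambiguity. For Epstein--Zin preferences in the long-run risks range, we show that thin tails do not imply uniqueness, but that they imply it for all but countably many discount factors.
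\end{abstract}

\section{Introduction}

A recursive utility is defined implicitly, by a nonlinear forward-looking equation. In bounded environments, contraction and monotonicity arguments usually show that this equation has exactly one solution \citep{EZ,MM,BS}. Models with long-run risks or rare disasters are not bounded \citep{BY,Wachter}, and there the equation may have no solution or several. This paper locates the line between these cases.

Our main subject is the recursion
\begin{equation}\label{e:rec}
 v(x)=\beta\log\E\big[e^{v(X_{t+1})+g(X_t,X_{t+1})}\,\big|\,X_t=x\big]=:\T v(x),
\end{equation}
where $X$ is a stationary Markov process, $\beta\in(0,1)$, and $g$ is a multiple of the growth in per-period utility. The closest earlier work is \citet{C}, whose framework and function spaces we use. He proves existence when $\E\exp(|g|^r/c)<\infty$ for every $c>0$ and some $r\ge1$. If $r>1$, he proves uniqueness among functions satisfying a tail condition of the same kind with an exponent greater than one. Uniqueness for $r=1$ is left open, and exponential tails are not covered.

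We replace these sufficient conditions by necessary and sufficient ones. A distribution of $g$ guarantees existence, whatever the dynamics, if and only if $e^{g/(1-\beta)}$ and $\log(1+|g|)$ are integrable (Theorem \ref{t:ex}). For every $b>0$, we then find all distributions that guarantee exactly one solution among sub-exponential functions with $\E e^{bv}<\infty$ (Theorem \ref{t:un}). The case $b=1/\beta$ is the most natural, since this is the moment that the existence theorem delivers. One might expect the upper-tail condition for existence to give uniqueness in this class. It does not. The exact additional requirement is
\[
 \int_1^\infty\frac{\log\E[e^{g/(1-\beta)}\ind\{g\ge z\}]}{z^2}\,\dd z=-\infty .
\]

A particular law of motion may be better behaved than the worst one with the same distribution of $g$. We therefore also give a test for a fixed law of motion (Theorem \ref{t:theta}). It compares the discounted growth that a change of beliefs can produce with the discounted entropy that the change costs.

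We use two methods. The first is a fixed-point theorem for monotone convex maps that send a bounded set strictly inside itself. It gives geometric convergence and needs neither compactness nor a solid cone. The second follows two solutions along sample paths of the worst-case model of one of them. It handles the critical cases, which the first method does not reach.

Section \ref{sec:problems} presents the counterexamples and Section \ref{s:prelim} the fixed-point theory. Section \ref{s:robust} contains the main results. Section \ref{s:learn} treats learning and ambiguity. Section \ref{s:ez} answers the uniqueness question that \citet{C} leaves open for Epstein--Zin preferences. Proofs are collected in Appendix \ref{s:proofs}.

\section{Non-existence and non-uniqueness under moment restrictions}\label{sec:problems}

An \emph{environment} consists of a stationary Markov process $X$ on a standard Borel space $\mc X$, with kernel $Q$ and stationary distribution $\mu$, and a measurable function $g:\mc X^2\to\mb R$.\footnote{Every such space is isomorphic to a Borel subset of $\mb R$, so requiring $\mc X\subseteq\mb R^d$ would change nothing.} Write $g_t=g(X_{t-1},X_t)$ and $f_t=f(X_t)$. Let $\mb P$ be the law of $X$, and let $\E_t$ denote expectation given $X_0,\dots,X_t$. The distribution $F$ of $g_1$ is the \emph{growth distribution}. A \emph{solution} is any real-valued measurable $v$ with $v=\T v$, and a \emph{supersolution} is one with $v\ge\T v$. Functions that agree $\mu$-almost everywhere are identified.

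\subsection{Non-existence}

Fix $F$. Let $g_t=X_t$, and let the state either stay where it is or be redrawn from $F$:
\begin{equation}\label{e:sticky}
 Q(x,\cdot)=\tfrac12\delta_x+\tfrac12F .
\end{equation}

\begin{proposition}\label{p:sticky}
Let $X$ evolve according to (\ref{e:sticky}). Then: every solution satisfies $v(x)\ge\beta(x-\log2)/(1-\beta)$, and there is no solution if $\int e^{y/(1-\beta)}\dd F=\infty$.
\end{proposition}

This suggests the condition
\begin{equation}\label{e:E}
 I:=\int e^{y/(1-\beta)}\,\dd F(y)<\infty\qquad\text{and}\qquad\int\log(1+|y|)\,\dd F(y)<\infty .
\end{equation}

\subsection{Non-uniqueness}

Some restriction on solutions is needed even in the simplest model. Let $X_{t+1}=AX_t+\varepsilon_{t+1}$ with $0<|A|<1$ and standard normal shocks, and let $g_t=\alpha X_t$. Matching coefficients gives the usual affine solution and also
\begin{equation}\label{e:quad}
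 v(x)=\tfrac12(1-\beta A^2)x^2-\frac{\alpha x}{1-A}+\text{constant}.
\end{equation}
Multiplicity in the Gaussian model is also noted by \citet{MS}. The function (\ref{e:quad}) has $\E e^{bv_0}<\infty$ whenever $b<(1-A^2)/(1-\beta A^2)$. The next two results describe multiplicity for a general growth distribution.

\begin{proposition}\label{p:ladder}
Let $F$ satisfy (\ref{e:E}) and let $0<b<1/\beta$. Suppose that $b<1$, or that $b=1$ and the support of $F$ is unbounded above, or that $b>1$ and $\int e^{by/(b-1)}\dd F=\infty$. Then: some environment with growth distribution $F$ has two solutions with $\E e^{bv_0}<\infty$.
\end{proposition}

When $I<\infty$, define
\[
 \psi(z)=-\log\int_{[z,\infty)}e^{y/(1-\beta)}\,\dd F(y).
\]
This function is non-decreasing, tends to $+\infty$, and may take the value $+\infty$.

\begin{proposition}\label{p:critical}
Let $I<\infty$ and $\int_1^\infty\psi(z)z^{-2}\dd z<\infty$. Then: some environment with growth distribution $F$ has a continuum of solutions with $\E e^{v_0/\beta}<\infty$.
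\end{proposition}

\section{Preliminaries}\label{s:prelim}

\subsection{A basic fixed-point result}

Let $\mc E$ be a Banach lattice. An operator is \emph{monotone} if it preserves the order of $\mc E$, and \emph{convex} if it satisfies the usual inequality in that order.

\begin{proposition}\label{p:fp}
Let $\mc B\subset\mc E$ be non-empty and convex, with diameter $d<\infty$, and let $\T:\mc B\to\mc B$ be monotone and convex. Suppose there is $\eta>0$ such that
\begin{equation}\label{e:incl}
 \T f+h\in\mc B\quad\text{whenever } f\in\mc B \text{ and }\|h\|\le\eta .
\end{equation}
Then: $\T$ has exactly one fixed point $v\in\mc B$, and $\|\T^nf-v\|\le2d\,(d/(d+\eta))^n$ for all $f\in\mc B$.
\end{proposition}

The convexity argument is close to that of \citet{Du}, who works on order intervals. The form of the hypothesis is taken from the theorem of \citet{EH} on holomorphic maps. The extra generality matters here because order intervals in our spaces typically have empty interior.

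\subsection{Exponential classes of functions}

Let $L^{\phi_1}$ be the set of $f$ with $\E e^{|f_0|/c}<\infty$ for some $c>0$. It is a Banach lattice under the norm $\|f\|=\inf\{c>0:\E e^{|f_0|/c}\le2\}$. For $r\geq 1$, let $E^{\phi_r}$ be the set of $f$ with $\E e^{|f_0/c|^r}<\infty$ for all $c>0$. Our uniqueness classes are
\[
 \mc V_b=\{f\in L^{\phi_1}:\E e^{bf_0}<\infty\},\qquad b>0 .
\]
Each $\mc V_b$ contains every $E^{\phi_r}$, and the union of the $\mc V_b$ is $L^{\phi_1}$. We say that $v$ \emph{attracts} a set if, for each $f$ in the set, $\|\T^nf-v\|\to0$ at a geometric rate.

For a random variable $Y$ and $s>0$, put $N_s(Y)=s\log\E e^{Y/s}$, and put $N_0(Y)=\operatorname{ess\,sup}Y$. Write $N_s(f)$ for $N_s(f_0)$. The functional $N_s$ is monotone and convex, and does not increase under conditional expectation. Scaling and H\"older's inequality give
\begin{equation}\label{e:N}
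 N_{cs}(cY)=cN_s(Y)\quad(c>0),\qquad N_{s+s'}(Y+Y')\le N_s(Y)+N_{s'}(Y').
\end{equation}
If $\|h\|\le s$, then $N_s(\pm h)\le s\log2$. Conversely, for $s>0$, Jensen's inequality shows that $N_s(f)\le R$ implies $\|f^+\|\le s\log_2(1+e^{R/s})$.

\subsection{Verifying the inclusion condition}\label{s:verify}

In this subsection $g_1$ may be any random variable, not necessarily a function of $(X_0,X_1)$. Assume that
\begin{equation}\label{e:A}
 \E|g_1|<\infty\qquad\text{and}\qquad\bar g\in L^{\phi_1},\quad\text{where }\bar g(x)=\E[g_1|X_0=x].
\end{equation}
The operator $Qf(x)=\E[f_1|X_0=x]$ has norm one on $L^{\phi_1}$. Hence
\[
 \ul v=\sum_{n\ge0}\beta^{n+1}Q^n\bar g
\]
belongs to $L^{\phi_1}$ and satisfies $\ul v=\beta(Q\ul v+\bar g)$. It is the value under expected utility. Let $\T$ be any monotone convex map from $L^{\phi_1}$ to functions with values in $(-\infty,\infty]$ such that
\begin{equation}\label{e:sandwich}
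 \beta\,\E[f_1+g_1|X_0]\le\T f(X_0)\le\beta\log\E[e^{f_1+g_1}|X_0].
\end{equation}

\begin{proposition}\label{p:verify}
Let (\ref{e:A}) and (\ref{e:sandwich}) hold. Suppose there are $w\in L^{\phi_1}$, $0<s'<s$ and $C<\infty$ such that
\begin{equation}\label{e:gain}
 N_{s'}(\T f-w)\le\beta N_s(f-w)+C\quad\text{for all }f\in w+\mc V_{1/s}.
\end{equation}
Then: $\T$ has exactly one fixed point in $w+\mc V_{1/s}$. It attracts this set, and the convergence is uniform on a ball around the fixed point.
\end{proposition}

\begin{corollary}\label{c:moment}
Let (\ref{e:sandwich}) hold. Suppose $\E e^{-\epsilon g_1}<\infty$ for some $\epsilon>0$, and $\E e^{ag_1}<\infty$ for some $a>1/(1-\beta)$. Then: $\T$ has exactly one fixed point $v$ in $\mc V_{a/(a-1)}$, and $v$ attracts this set. Moreover, $v\ge\ul v$ and $v\in\mc V_{a(1-\beta)/\beta}$. If $g_1$ is bounded above, then $v$ attracts $\mc V_1$ and is the only fixed point there.
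\end{corollary}

\section{Application 1: Robust (and related) preferences}\label{s:robust}

\subsection{Setting}

Let the continuation value of per-period utilities $\{U_t\}$ satisfy
\[
 V_t=U_t-\beta\theta\log\E_t e^{-V_{t+1}/\theta},\qquad\theta>0 .
\]
This covers risk-sensitive and multiplier preferences \citep{HS1995,HSTW}. With $U_t=\log C_t$, it also covers Epstein--Zin preferences with unit intertemporal elasticity of substitution (IES). Suppose $U_{t+1}-U_t=u(X_t,X_{t+1})$. Substituting $V_t=U_t/(1-\beta)-\theta v(X_t)$ gives (\ref{e:rec}) with $g=\alpha u$ and $\alpha=-1/(\theta(1-\beta))$. The upper tail of $g$ therefore corresponds to bad outcomes.

Each solution $v$ determines a \emph{worst-case model}, with one-step density
\begin{equation}\label{e:m}
 m_t=\exp(v_t+g_t-v_{t-1}/\beta).
\end{equation}
Put $\mb D_vf(x)=\beta\E[m_1f_1|X_0=x]$. We call $v$ \emph{stable} if $\mb D_v$ is bounded on $L^{\phi_1}$ with spectral radius less than one. The \emph{discounted entropy} of the worst-case model is the function $\beta\sum_{n\ge0}\mb D_v^ne_v$, where $e_v(x)=\E[m_1\log m_1|X_0=x]\geq 0$.

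\subsection{Existing results}

\citet{HS2012} give conditions for existence in terms of a principal eigenfunction. \citet[Theorem 4.1]{C} assumes
\begin{equation}\label{e:thin}
 \E\exp(|g_1|^r/c)<\infty\quad\text{for all }c>0,
\end{equation}
for some $r\ge1$, and obtains a solution in $E^{\phi_r}$. For $r>1$, he shows that it is unique in $E^{\phi_s}$ for $1<s\le r$, and that it is the smallest and the only stable solution in $E^{\phi_1}$.

\citet{PSW} prove existence, non-existence and uniqueness results for a range of asset-pricing models. \citet{MS} allow general certainty equivalents. At unit IES they prove uniqueness among utilities lying between two multiples of consumption, which here means bounded $v$. They also describe the set of Markov solutions and give examples with more than one.

With $W=e^{v/\beta}$, equation (\ref{e:rec}) becomes a sublinear integral equation. \citet{QV} characterize the solvability of such equations for quasi-symmetric kernels that satisfy a weak maximum principle. We assume neither property.

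\subsection{New results}

We first ask what can be concluded from the growth distribution alone.

\begin{theorem}\label{t:ex}
Let $F$ be a distribution on $\mb R$. Then: every environment with growth distribution $F$ has a solution if and only if (\ref{e:E}) holds. In that case each such environment has a smallest solution $v$, and $\E e^{v_0/\beta}\le I$.
\end{theorem}

\begin{theorem}\label{t:un}
Let $F$ be a distribution on $\mb R$ and let $b>0$. Then: every environment with growth distribution $F$ has exactly one solution in $\mc V_b$ if and only if $\int e^{-\epsilon y}\dd F<\infty$ for some $\epsilon>0$ and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $b=1$ and the support of $F$ is bounded above;
\item $1<b<1/\beta$ and $\int e^{by/(b-1)}\dd F<\infty$;
\item $b=1/\beta$, $\int e^{y/(1-\beta)}\dd F<\infty$, and $\int_1^\infty\psi(z)z^{-2}\dd z=\infty$;
\item $b>1/\beta$ and $\int e^{\beta by/(1-\beta)}\dd F<\infty$.
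\end{enumerate}
In each case this solution is the smallest of all solutions, and the only one with $\E e^{bv_0}<\infty$. In cases (a), (b) and (d) it attracts $\mc V_b$.
\end{theorem}

To illustrate (c), let $F$ have density proportional to $\exp(-y/(1-\beta)-y/(\log y)^\sigma)$ on $[2,\infty)$, with $\sigma>0$. Existence is guaranteed for every $\sigma$. Since $\psi(z)\sim z/(\log z)^\sigma$, uniqueness in $\mc V_{1/\beta}$ is guaranteed if and only if $\sigma\le1$.

Theorem \ref{t:un} settles the case $r=1$ of (\ref{e:thin}), and it enlarges the uniqueness class for every $r$.

\begin{corollary}\label{c:thin}
Let (\ref{e:thin}) hold with $r=1$. Then: there is a solution $v\in E^{\phi_1}$ that attracts $\mc V_b$ for every $b>1$. Any other solution $v'$ has $\E e^{bv'_0}=\infty$ for every $b>1$.
\end{corollary}

\paragraph{Example 1: Linear-Gaussian environments.} If $X$ is a stationary Gaussian VAR and $u$ is linear, the affine solution is the only solution with $\E e^{bv_0}<\infty$ for some $b>1$. Letting $A\to0$ in (\ref{e:quad}) shows that the threshold $1$ cannot be lowered, even within this family. \hfill$\square$

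\subsection{A test for a given law of motion}

Now fix an environment satisfying (\ref{e:A}). Let $\mc P$ be the set of laws $\mb P'$ that have a bounded density with respect to $\mb P$, depending on finitely many dates. Let $H_t$ be the relative entropy of $\mb P'$ with respect to $\mb P$ on $(X_0,\dots,X_t)$. Define
\[
 G(\mb P')=\sum_{t\ge1}\beta^t\E'g_t,\qquad H(\mb P')=\sum_{t\ge1}\beta^t(H_t-H_{t-1}).
\]
For $\zeta>0$, consider the condition that, for some $C<\infty$,
\begin{equation}\label{e:test}
 G(\mb P')\le\zeta H(\mb P')+C(1+H_0)\quad\text{for all }\mb P'\in\mc P .
\end{equation}
Let $\Theta\in[0,\infty]$ be the infimum of the $\zeta$ for which (\ref{e:test}) holds. It is proportional to $|\alpha|$. The value of $\theta$ at which $\Theta=1$ is a version, for general Markov dynamics, of the breakdown point of linear-quadratic robust control \citep{HS2008}.

\begin{theorem}\label{t:theta}
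Let (\ref{e:A}) hold. Then: (i) there is a solution in $L^{\phi_1}$ if and only if (\ref{e:test}) holds with $\zeta=1$. In particular, there is one if $\Theta<1$ and none if $\Theta>1$.

(ii) If $\Theta<1$, there is a smallest solution $v$. It belongs to $L^{\phi_1}$ and attracts $v+\mc V_b$ for every $b>1/(1-\Theta)$. Among solutions in $L^{\phi_1}$, it is the only stable one and the only one whose worst-case model has almost everywhere finite discounted entropy.
\end{theorem}

\begin{remark}
The entropy inequality gives $a\E'g_t\le H_t+\log\E e^{ag_1}$, and $(1-\beta)\sum_{t\ge1}\beta^tH_t=H(\mb P')+\beta H_0$. Hence $\Theta\le1/(a(1-\beta))$ whenever $\E e^{ag_1}<\infty$. In particular, (\ref{e:thin}) implies $\Theta=0$. At $\Theta=1$ existence can go either way. It holds in Example 2 below, and it fails under (\ref{e:sticky}) when $F$ is exponential with mean $1-\beta$. Theorem \ref{t:theta} makes no claim about uniqueness at $\Theta=1$.
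\end{remark}

\paragraph{Example 2: Rare disasters.} In the model of \citet{Bidder}, as presented in \citet[Section 2.2]{C}, disasters have normal sizes with mean $\nu_j<0$ and variance $\sigma_j^2$. They arrive at a rate $h_t$ that follows an autoregressive gamma process with persistence $\varphi\in(0,1)$ and scale $c$. Condition (\ref{e:thin}) fails, but (\ref{e:A}) holds. The operator $\T$ sends an affine function of $h$ with slope $s<1/c$ to one with slope
\[
 \mathsf b+\frac{\beta\varphi s}{1-cs},\qquad\text{where }\mathsf b=\beta\big(e^{\alpha\nu_j+\alpha^2\sigma_j^2/2}-1\big)>0 .
\]
If $s\ge1/c$, the image is $+\infty$. The slope map has a fixed point below $1/c$ if and only if $c\mathsf b\le(1-\sqrt{\beta\varphi})^2$, and then there is an affine solution. Otherwise the increasing affine iterates $\T^n\ul v$ become infinite after finitely many steps, and Lemma \ref{l:lower} excludes every solution.

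Thus $\Theta=\alpha/\alpha^*$, where $\alpha^*<0$ solves $c\mathsf b=(1-\sqrt{\beta\varphi})^2$. For $\Theta<1$ there are two affine solutions. The one with the smaller slope is the smallest of all solutions, and it is the only solution in $L^{\phi_1}$ with finite discounted entropy. \hfill$\square$

\section{Application 2: Learning and ambiguity}\label{s:learn}

\subsection{Setting}

We use the setting of \citet[Section 5]{C}. The agent observes a signal $\varphi_t$ but not a state $\xi_t$. Her posterior is summarized by a statistic $\hat\xi_t$, which is stationary and Markov under her beliefs. Utility growth is $u(\varphi_{t+1})$, and
\[
 V_t=U_t-\beta\theta\log\E^{\Pi}\Big[\big(\E^Qe^{-V_{t+1}/\vartheta}\big)^{\vartheta/\theta}\Big].
\]
Here $\E^Q$ conditions on $(\xi_t,\hat\xi_t)$, and $\E^\Pi$ averages over $\xi_t$ using the posterior. This includes the preferences of \citet{HS2007} and those of \citet{JM} with unit IES. The limit $\vartheta=\infty$ is a case of \citet{KMM}.

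Let $\theta_0=\min(\theta,\vartheta)$, $g_{t+1}=-u(\varphi_{t+1})/(\theta_0(1-\beta))$ and $V_t=U_t/(1-\beta)-\theta_0v(\hat\xi_t)$. Write $\mc R_kY=k^{-1}\log\E e^{kY}$ and $\mc R_0Y=\E Y$, with a superscript to indicate the expectation. The recursion becomes $v=\T v$, where
\begin{equation}\label{e:learn}
 \T f(\hat\xi_t)=\beta\,\mc R^\Pi_{\theta_0/\theta}\,\mc R^Q_{\theta_0/\vartheta}\big[f(\hat\xi_{t+1})+g_{t+1}\big].
\end{equation}
Function classes are defined using the stationary distribution of $\hat\xi_t$.

\subsection{Existing results}

\citet[Theorem 5.1]{C} proves existence under (\ref{e:thin}), and uniqueness in $E^{\phi_s}$ for $1<s\le r$. \citet{MS} prove uniqueness for calibrated hidden-regime models.

\subsection{New results}

\begin{theorem}\label{t:learn}
Let $\E e^{-\epsilon g_1}<\infty$ for some $\epsilon>0$, and let $\E e^{ag_1}<\infty$ for some $a>1/(1-\beta)$. Then: the operator (\ref{e:learn}) has exactly one fixed point in $\mc V_{a/(a-1)}$, and it attracts this set. If (\ref{e:thin}) holds with $r=1$, the fixed point belongs to $E^{\phi_1}$ and is the only one there.
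\end{theorem}

We do not claim that these conditions are necessary for every pair $(\theta,\vartheta)$.

\section{Application 3: Epstein--Zin preferences}\label{s:ez}

\subsection{Setting}

Let $\gamma$ be relative risk aversion, $1/\rho$ the IES, and $\kappa=(1-\gamma)/(1-\rho)$. We take $\kappa<0$, as in long-run risks models. When $C_{t+1}/C_t$ is a function of $(X_t,X_{t+1})$, the function $v(X_t)=(1-\rho)\log(V_t/C_t)$ satisfies
\begin{equation}\label{e:ez}
 e^{v_t}=1-\beta+\beta\big(\E_t\big[e^{\kappa v_{t+1}}(C_{t+1}/C_t)^{1-\gamma}\big]\big)^{1/\kappa}.
\end{equation}
As in \citet{HS2012}, suppose that a function $\iota>0$ and a number $\lambda>0$ satisfy
\[
 \E_t[\iota_{t+1}(C_{t+1}/C_t)^{1-\gamma}]=\lambda\iota_t .
\]
Let $\tilde Q$ be the kernel with density $\iota_{t+1}(C_{t+1}/C_t)^{1-\gamma}/(\lambda\iota_t)$ relative to $Q$. We assume that
\begin{equation}\label{e:ezA}
 \tilde Q\text{ has a stationary distribution }\tilde\mu,\quad\text{and}\quad\log\iota\in\tilde E^{\phi_1}.
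\end{equation}
A tilde means that an object is defined using $\tilde Q$ and $\tilde\mu$. Solutions of (\ref{e:ez}) are arbitrary real-valued measurable functions, identified up to $\tilde\mu$-null sets.

\subsection{Existing results}

\citet{HS2012} prove existence when $\beta\lambda^{1/\kappa}<1$. \citet[Theorem 6.1]{C} shows under (\ref{e:ezA}) that there is then a thin-tailed solution, and leaves uniqueness open. On compact state spaces the spectral condition is necessary and sufficient for a unique solution \citep{BS,SWZ}. \citet{ONeil} allows unbounded states when the valuation operator is eventually compact, and treats the scalar Gaussian model in this way. \citet{PSW} and \citet{MS} obtain uniqueness under other conditions. The general results of the latter use uniform bounds on the certainty equivalent of consumption growth.

\subsection{New results}

No thin-tail condition of the form $\log\iota\in\tilde E^{\phi_r}$ implies uniqueness.

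\begin{proposition}\label{p:ezcounter}
Let $\beta\in(0,1)$ and $\kappa<0$. Then: there is an irreducible environment with countably many states in which $\lambda=1$, condition (\ref{e:ezA}) holds, and (\ref{e:ez}) has a continuum of solutions. These solutions and $\log\iota$ belong to $\tilde E^{\phi_r}$ for every $r\ge1$.
\end{proposition}

Such failures are nevertheless exceptional. In the next theorem the environment, $\gamma$ and $\rho$ are fixed, and $\beta\in(0,1)$ varies.

\begin{theorem}\label{t:ez}
Let $\kappa<0$ and let (\ref{e:ezA}) hold. Then:
\begin{enumerate}[label=(\roman*)]
\item recursion (\ref{e:ez}) has a solution if and only if $\beta\lambda^{1/\kappa}<1$, and every solution belongs to $\tilde E^{\phi_1}$;
\item the solution is unique for all but countably many such $\beta$;
\item it is unique for every such $\beta$ if some power of $\tilde Q$ is bounded from $L^2(\tilde\mu)$ to $L^q(\tilde\mu)$ for some $q>2$.
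\end{enumerate}
\end{theorem}

Parts (i) and (ii) need neither irreducibility nor compactness.

\paragraph{Example: Linear-Gaussian environments.} Let $X$ be a stationary Gaussian VAR and let log consumption growth be linear in $X_{t+1}$. Then $\log\iota$ is linear, and $\tilde Q$ differs from $Q$ only in its intercept \citep[Section 6]{C}. So (\ref{e:ezA}) holds. By \citet{Nelson}, conditional expectation between two jointly Gaussian vectors with largest canonical correlation $\varrho$ is a contraction from $L^2$ to $L^q$ for $q\le1+\varrho^{-2}$. For $(X_0,X_j)$ we have $\varrho<1$ when $j$ is large, so (iii) applies in any dimension. In contrast with (\ref{e:quad}), there is no second solution, whatever its tails. \hfill$\square$

\appendix

\section{Proofs}\label{s:proofs}

\subsection{Ancillary results}

We use the entropy inequality $\E'Y\le\E'\log(\dd\mb P'/\dd\mb P)+\log\E e^Y$ and its conditional form \citep[Section 1.4]{DE}. The first lemma is a standard bound on likelihood ratios.

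\begin{lemma}\label{l:lr}
Let $m_t=m(X_{t-1},X_t)>0$ satisfy $\E_{t-1}m_t=1$, and put $L_n=\sum_{t=1}^n\log m_t$. Let $\mb P'$ be the Markov law with initial distribution $\mu$ and kernel $mQ$. Let $Z_n\ge0$ be functions of $(X_0,\dots,X_n)$ with $\sup_n\E Z_n<\infty$. Then: $\mb P'$-almost surely, $\log Z_n\le L_n+2\log n$ for all large $n$.
\end{lemma}

\begin{proof}
We have $\mb P'(Z_n>n^2e^{L_n})\le n^{-2}\E'[Z_ne^{-L_n}]=n^{-2}\E Z_n$. Apply the Borel--Cantelli lemma.
\end{proof}

The laws $\mb P'$ and $\mb P$ are equivalent on finitely many dates, so the recursions also hold $\mb P'$-almost surely. In the next two lemmas $\T$ is the operator (\ref{e:rec}).

\begin{lemma}\label{l:lower}
Let $\E\log(1+|g_1|)<\infty$. Then: (i) if there is a supersolution, there is a solution lying below every supersolution; (ii) under (\ref{e:A}), every supersolution is at least $\ul v$; (iii) under (\ref{e:E}), there is a smallest solution $v$, and $\E e^{v_0/\beta}\le I$.
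\end{lemma}

\begin{proof}
By Borel--Cantelli, $S=\sum_{t\ge1}\beta^{t-1}g_t$ converges absolutely almost surely. Put $\ul w(X_0)=\beta\log\E_0e^S>-\infty$. Jensen's inequality gives $(\E_1e^Y)^\beta\ge\E_1e^{\beta Y}$. This implies $\T\ul w\ge\ul w$ and, by induction,
\[
 e^{\T^nf(X_0)/\beta}\ge\E_0\exp\Big(\sum_{t=1}^n\beta^{t-1}g_t+\beta^{n-1}f_n\Big).
\]
Let $f$ be a supersolution, so that $f\ge\T^nf$. By stationarity, $\beta^{n-1}f_n\to0$ in probability, and hence almost surely along a subsequence. Fatou's lemma gives $f\ge\ul w$.

The iterates $\T^n\ul w$ increase to a limit $v$, and $\T v=v$ by monotone convergence. Every supersolution lies above $v$, which proves (i). Under (\ref{e:A}), Jensen's inequality gives $\ul w\ge\ul v$, which proves (ii). For (iii), convexity gives $\E e^{\ul w_0/\beta}=\E e^S\le I$, and H\"older's inequality gives
\[
 \E e^{\T f(X_0)/\beta}\le(\E e^{f_0/\beta})^\beta I^{1-\beta}.
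\]
The bound $I$ therefore passes to every iterate and to $v$.
\end{proof}

Put $\Phi W(x)=\E[e^{g_1}W_1^\beta|X_0=x]$ for $W\ge0$. Solutions correspond to positive finite fixed points of $\Phi$ through $W=e^{v/\beta}$. The map $\Phi$ is monotone, subadditive and homogeneous of degree $\beta$.

\begin{lemma}\label{l:between}
Let $0\le U\le\bar U<\infty$ satisfy $\Phi U\ge U$, $\Phi U>0$ and $\Phi\bar U\le A\bar U$ for a constant $A\ge1$. Then: $\Phi$ has a positive fixed point between $U$ and $A^{1/(1-\beta)}\bar U$.
\end{lemma}

\begin{proof}
With $C=A^{1/(1-\beta)}$ we have $\Phi(C\bar U)\le C\bar U$. So the iterates $\Phi^nU$ increase to a fixed point below $C\bar U$.
\end{proof}

\subsection{Proofs for Section \ref{sec:problems}}

\begin{proof}[Proof of Proposition \ref{p:sticky}]
Keeping only the term $\frac12\delta_x$ in (\ref{e:sticky}) gives $v(x)\ge\beta(v(x)+x-\log2)$, which is the stated bound. Keeping only the other term shows that $\int e^{v(y)+y}\dd F<\infty$. Since $v(y)+y\ge(y-\beta\log2)/(1-\beta)$, this forces $\int e^{y/(1-\beta)}\dd F<\infty$.
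\end{proof}

In the next two proofs the states are pairs $(n,y)$ with $n\in\{0,1,\dots\}$, and $g_t$ is the $y$-coordinate of $X_t$. The restriction of $\mu$ to layer $n$ is a measure $\mu_n$ on $\mb R$, with mass $|\mu_n|$. We arrange that $\sum_n\mu_n=F$, so that the growth distribution is $F$.

\begin{proof}[Proof of Proposition \ref{p:ladder}]
For all $\epsilon,R>0$ there are a measure $\nu\le\epsilon F$ and a bounded function $Z\ge0$ such that
\begin{equation}\label{e:convH}
 \int e^yZ\,\dd\nu\ge R\Big(\int Z^b\,\dd\nu\Big)^{1/b}>0 .
\end{equation}
For $b\ge1$, take $\nu=\epsilon F$ and use the converse of H\"older's inequality. For $b<1$, take $Z=1$ and $\nu=\epsilon'F$ with $\epsilon'$ small.

We construct the layers recursively, starting from $J_1=1$. At step $n\ge1$, choose $\epsilon\le\min(2^{-n-1},1/I)$. If $n\ge2$, require also that $\epsilon\sup\pi_{n-1}\le1/2$. Let $(\mu_n,Z_n)$ satisfy (\ref{e:convH}) with this $\epsilon$ and $R=2^nJ_n$. Scale $Z_n$ so that $\pi_n=Z_n^{1/\beta}$ has $\int\pi_n\dd\mu_n=1$. Put
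\[
 A_n=\int e^yZ_n\,\dd\mu_n,\qquad J_{n+1}=(J_n/A_n)^{1/\beta}.
\]
H\"older's inequality gives $A_n\le(\epsilon I)^{1-\beta}\le1$, so $J_{n+1}\ge1$. Finally, let $\mu_0=F-\sum_{n\ge1}\mu_n\ge F/2$ and $\pi_0=1/|\mu_0|$.

From $(n,y)$, move to layer $n+1$ with probability $p(n,y)=|\mu_{n+1}|\pi_n(y)\le1/2$, and otherwise move to layer $0$. On entering layer $j$, draw the new $y$ from $\mu_j/|\mu_j|$. The mass flowing into layer $n+1$ is $|\mu_{n+1}|$, so $\mu$ is stationary. With $\ell_n(W)=\int e^yW(n,y)^\beta\dd\mu_n$, we have
\[
 \Phi W(n,y)=\pi_n(y)\,\ell_{n+1}(W)+(1-p(n,y))\,\ell_0(W)/|\mu_0| .
\]

Let $U(n,y)=J_{n+1}\pi_n(y)$. Then $\ell_n(U)=J_n$ for $n\ge1$. Hence $\Phi U-U$ is positive and bounded. By (\ref{e:convH}), for $n\ge1$,
\[
 \int U^{\beta b}\dd\mu_n=(J_n/A_n)^b\int Z_n^b\,\dd\mu_n\le2^{-nb}.
\]
So $U^{\beta b}$ is integrable, whereas $\int U\dd\mu=\sum_{n\geq 0}J_{n+1}=\infty$.

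Lemma \ref{l:lower}(iii) provides an integrable positive fixed point $W_*$. The formula for $\Phi$ shows that $W_*$ is bounded away from zero. By subadditivity, $\Phi(U+W_*)\le A(U+W_*)$ for some $A$. Lemma \ref{l:between} gives a fixed point $W$ with $U\le W\le C(U+W_*)$. It is not integrable, so $W\ne W_*$. Since $\beta b<1$, both $W^{\beta b}$ and $W_*^{\beta b}$ are integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:critical}]
Put $z_n=\beta^{-n}$. Let $F_n$ be the restriction of $F$ to $[z_n,\infty)$, and let $I_n=e^{-\psi(z_n)}\in(0,I]$. Since $\psi$ is monotone, the hypothesis gives
\begin{equation}\label{e:sumpsi}
 \sum_n\beta^n|\psi(z_n)|<\infty .
\end{equation}
For $n\ge1$, layer $n$ consists of the points $(n,y)$ with $y\ge z_n$, and $\mu_n=2^{-n-1}F_n$. Let $\mu_0=F-\sum_{n\ge1}\mu_n$ and $c=1/(4I)$.

Define a sub-Markov kernel $Q_0$ that vanishes on layer $0$ and, for $n\ge1$, moves from $(n,y)$ to $(n+1,y')$ according to
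\[
 \begin{cases}
 cI_{n+1}\,\delta_y(\dd y')&\text{if }y\ge z_{n+1},\\
 c\,e^{y/(1-\beta)}F_{n+1}(\dd y')&\text{if }z_n\le y<z_{n+1}.
 \end{cases}
\]
In both cases the total mass is at most $cI_{n+1}\le1/4$. For $n\geq1$, the restriction of $\mu Q_0$ to layer $n+1$ is $2^{-n-1}cI_nF_{n+1}\le\mu_{n+1}/2$. Let $p(x)=1-Q_0(x,\mc X)\ge3/4$ and $\chi=(\mu-\mu Q_0)/\int p\,\dd\mu$. Then $\chi$ is a probability measure with $\mu/2\le\chi\le4\mu/3$. The kernel $Q(x,\cdot)=Q_0(x,\cdot)+p(x)\chi$ has stationary distribution $\mu$, and
\[
 \Phi W=Q_0(e^yW^\beta)+p\,\ell(W),\qquad\ell(W)=\int e^yW^\beta\dd\chi .
\]
By H\"older's inequality, $\ell(W)<\infty$ when $W$ is integrable.

Fix $\tau\in[0,1)$ and define $a_n\in(0,1]$ by
\[
 \log a_n=-\frac{\tau z_n}{1-\beta}+\sum_{j\ge0}\beta^j\log(cI_{n+1+j}).
\]
By (\ref{e:sumpsi}), the series converges and $\beta^n\log a_n\to-\tau/(1-\beta)$. Also $a_n=cI_{n+1}a_{n+1}^\beta$. Let $U(n,y)=a_ne^{y/(1-\beta)}$ for $n\ge1$, and let $U=0$ on layer $0$. In both cases of the definition of $Q_0$,
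\[
 Q_0(e^yU^\beta)(n,y)=cI_{n+1}a_{n+1}^\beta e^{y/(1-\beta)}=U(n,y).
\]
Hence $\Phi U>U$. Let $\bar U$ equal $U$ off layer $0$ and $1$ on layer $0$. It is integrable because $a_n\le1$. It is bounded away from zero because $y\ge z_n$ on layer $n$ and $\tau<1$. As $Q_0$ never enters layer $0$, we get $\Phi\bar U\le\bar U+\ell(\bar U)\le A\bar U$ for some $A$.

Lemma \ref{l:between} gives an integrable fixed point $W_\tau$ with $U\le W_\tau\le C_\tau\bar U$. On layer $n$, which has positive measure, $\beta^n(\log W_\tau-y/(1-\beta))$ tends uniformly to $-\tau/(1-\beta)$ as $n\to\infty$. The $W_\tau$ are therefore distinct.
\end{proof}

\subsection{Proofs for Section \ref{s:prelim}}

\begin{proof}[Proof of Proposition \ref{p:fp}]
Each $\T^n$ is convex, because $\T$ is monotone and convex. Put $\varrho=d/(d+\eta)$ and
\[
 \Delta_n=\sup_{f,f'\in\mc B}\|(\T^nf-\T^nf')^+\| .
\]
Given $f,f'\in\mc B$, the element $f''=\T f+(\eta/d)(\T f-\T f')$ belongs to $\mc B$ by (\ref{e:incl}), and $\T f=\varrho f''+(1-\varrho)\T f'$. Therefore
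\[
 \T^{n+1}f-\T^{n+1}f'\le\varrho\big(\T^nf''-\T^n(\T f')\big).
\]
So $\Delta_{n+1}\le\varrho\Delta_n$, and $\|\T^nf-\T^nf'\|\le2d\varrho^n$. Taking $f'=\T^kf$ shows that every orbit is Cauchy. All orbits have the same limit $v$, and the stated bound follows on letting $k\to\infty$.

By (\ref{e:incl}), $\mc B$ contains the closed ball of radius $\eta/2$ around $v$. For $\|h\|\le\eta/2$ and $t\in[0,1]$, convexity gives
\[
 -t\big(\T(v-h)-\T v\big)\le\T(v+th)-\T v\le t\big(\T(v+h)-\T v\big).
\]
Hence $\|\T(v+th)-\T v\|\le2td$. So $\T$ is continuous at $v$, and $\T v=v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:verify}]
Let
\[
 \mc B=\{f\in L^{\phi_1}:N_s(f-w)\le R,\ N_\sigma(\ul v-f)\le R\}.
\]
This set is convex. It is bounded because $|f|\le|w|+|\ul v|+(f-w)^++(\ul v-f)^+$. Any two given elements of $w+\mc V_{1/s}$ belong to $\mc B$ if first $\sigma$ and then $R$ are large enough.

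By (\ref{e:sandwich}), $\ul v-\T f\le\beta Q(\ul v-f)$. Hence $N_{\beta\sigma}(\ul v-\T f)\le\beta N_\sigma(\ul v-f)$. Let $f\in\mc B$ and $\|h\|\le\eta:=\min\{s-s',(1-\beta)\sigma\}$. By (\ref{e:N}) and (\ref{e:gain}),
\begin{align*}
 N_s(\T f+h-w)&\le\beta R+C+(s-s')\log2,\\
 N_\sigma(\ul v-\T f-h)&\le\beta R+(1-\beta)\sigma\log2 .
\end{align*}
For large $R$ both right-hand sides are at most $R$, so (\ref{e:incl}) holds. Apply Proposition \ref{p:fp}. The set $\mc B$ contains a ball around its fixed point, which gives the uniformity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:moment}]
Condition (\ref{e:A}) holds by Jensen's inequality. Put $\tau=1/a$, or $\tau=0$ in the bounded case. Let $s=1-\tau>\beta$. By (\ref{e:sandwich}) and (\ref{e:N}),
\[
 N_\beta(\T f)\le\beta N_1(f_1+g_1)\le\beta N_s(f)+\beta N_\tau(g_1).
\]
This is (\ref{e:gain}) with $w=0$ and $s'=\beta$. It gives the claims on uniqueness and attraction.

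Now let $\tau=1/a$, $s^*=\beta\tau/(1-\beta)<s$ and $K=\beta N_\tau(g_1)/(1-\beta)$. Convexity gives $N_{s^*}(\ul v)\le K$. Since $s^*/\beta=s^*+\tau\le1$, Jensen's inequality and (\ref{e:N}) give
\[
 N_{s^*}(\T f)\le\beta N_{s^*+\tau}(f_1+g_1)\le\beta N_{s^*}(f)+(1-\beta)K .
\]
The iterates $\T^n\ul v$ increase to $v$ and satisfy $N_{s^*}\le K$. Hence $v\ge\ul v$ and $v\in\mc V_{1/s^*}$.
\end{proof}

\subsection{Proofs for Section \ref{s:robust}}

The operator (\ref{e:rec}) is monotone, is convex by H\"older's inequality, and satisfies (\ref{e:sandwich}).

\begin{proof}[Proof of Theorem \ref{t:ex}]
Sufficiency is Lemma \ref{l:lower}(iii). Proposition \ref{p:sticky} shows that $I<\infty$ is necessary.

For the logarithmic moment, let $Y_t$ be i.i.d.\ with distribution $F$. Put $X_t=(Y_t,Y_{t+1},\dots)$ and $g_t=Y_t$. The dynamics are deterministic, so a solution satisfies $v_0=\sum_{t=1}^n\beta^tY_t+\beta^nv_n$. The last term tends to zero in probability. A series of independent variables that converges in probability converges almost surely, so $\beta^tY_t\to0$ almost surely. The second Borel--Cantelli lemma gives $\sum_t\mb P(|Y_1|>\beta^{-t})<\infty$, which is the required moment.
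\end{proof}

\begin{proof}[Proof of Theorem \ref{t:un}]
\emph{Necessity.} Condition (\ref{e:E}) is necessary by Theorem \ref{t:ex}. If $X_t$ is i.i.d.\ with distribution $F$ and $g_t=X_{t-1}$, then every solution equals $\beta x$ plus a constant. Membership in $L^{\phi_1}$ forces $\int e^{-\epsilon y}\dd F<\infty$ for some $\epsilon>0$.

Under these two conditions (\ref{e:A}) holds in every environment. By Lemma \ref{l:lower}(ii), every solution with $\E e^{bv_0}<\infty$ then belongs to $\mc V_b$. Proposition \ref{p:ladder} excludes $b<1$ and gives (a) and (b). Proposition \ref{p:critical} gives (c). The lower bound in Proposition \ref{p:sticky} gives (d).

\emph{Sufficiency in cases (a), (b) and (d).} Apply Corollary \ref{c:moment}. In case (b) take $a=b/(b-1)$. In case (d) take $a=\beta b/(1-\beta)$; then $v\in\mc V_b\subset\mc V_{a/(a-1)}$. By Lemma \ref{l:lower}, the smallest solution lies between $\ul v$ and $v$. It therefore belongs to $\mc V_b$ and equals $v$.

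\emph{Sufficiency in case (c).} By Lemma \ref{l:lower}, the smallest solution $v$ belongs to $\mc V_{1/\beta}$. Let $v'\in\mc V_{1/\beta}$ be a different solution, and put $d=v'-v\ge0$. Let $m$ and $m'$ be the densities (\ref{e:m}) of $v$ and $v'$. Define $\mb P'$ and $L_n$ from $m'$ as in Lemma \ref{l:lr}.

We first show that $L_n$ grows like $\beta^{-n}$ or faster with positive probability. Put $\xi_t=\log(m'_t/m_t)=d_t-d_{t-1}/\beta$, so that
\[
 \beta^nd_n=d_0+\sum_{t=1}^n\beta^t\xi_t .
\]
Since $\E'e^{-\xi_t}=1$, we have $\E'\xi_t^-\le1$ and $\E'\xi_t\ge0$. Thus $\sum_t\beta^t\xi_t^-$ is $\mb P'$-integrable. It follows that $D=\lim_n\beta^nd_n$ exists in $[0,\infty]$ almost surely, and that $\E'D\ge\E d_0>0$. Lemma \ref{l:lr} with $Z_n=e^{d_n/\|d\|}$ gives $\liminf_n\beta^nL_n\ge D/\|d\|$. So there is a constant $\epsilon>0$ such that, with $z_n=\epsilon\beta^{-n}$, the event
\[
 \Omega_0=\{(1-\beta)L_n\ge2z_n\text{ for all large }n\}
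\]
has positive $\mb P'$-probability.

Next apply Lemma \ref{l:lr} to $Z_n=\exp(g_n/(1-\beta)+\psi(z_n))\ind\{g_n\ge z_n\}$, which has mean one. (If $\psi(z_n)=\infty$, put $Z_n=0$; then $g_n<z_n$ almost surely.) Consider separately the cases $g_n<z_n$ and $g_n\ge z_n$. Almost surely on $\Omega_0$, for all large $n$,
\[
 (1-\beta)L_n-g_n\ge\min\{z_n,(1-\beta)\psi(z_n)\}-2\log n .
\]
Since $\psi$ is monotone, divergence of the integral in (c) gives $\sum_n\beta^n\psi(z_n)=\infty$. Also $\beta^nz_n=\epsilon$. Therefore, almost surely on $\Omega_0$,
\begin{equation}\label{e:div}
 \sum_{t=1}^n\beta^t\big((1-\beta)L_t-g_t\big)\to+\infty .
\end{equation}

On the other hand, (\ref{e:m}) gives $\beta^t(L_t-L_{t-1}-g_t)=\beta^tv'_t-\beta^{t-1}v'_{t-1}$, with $L_0=0$. Summing by parts,
\[
 \sum_{t=1}^n\beta^t\big((1-\beta)L_t-g_t\big)=\beta^n(v'_n-\beta L_n)-v'_0 .
\]
By Lemma \ref{l:lr} with $Z_n=e^{v'_n/\beta}$, the right-hand side is eventually at most $2\beta^{n+1}\log n-v'_0$. This contradicts (\ref{e:div}).
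\end{proof}

\begin{proof}[Proof of Corollary \ref{c:thin}]
Cases (b) and (d) of Theorem \ref{t:un} apply for every $b$ in their ranges. They give uniqueness, attraction, and $\E e^{bv_0}<\infty$ for all $b>0$. Jensen's inequality gives $\ul v\in E^{\phi_1}$. As $v\ge\ul v$, we have $v\in E^{\phi_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:theta}]
(i) Let $v\in L^{\phi_1}$ be a solution, with density $m$, and let $\mb P'\in\mc P$. The conditional entropy inequality gives $\E'\log m_t\le H_t-H_{t-1}$. Multiply by $\beta^t$, sum, and use (\ref{e:m}). This yields
\[
 G(\mb P')-H(\mb P')\le\E'v_0\le\|v\|(H_0+\log2),
\]
which is (\ref{e:test}) with $\zeta=1$.

Conversely, let (\ref{e:test}) hold with $\zeta=1$ and $C>0$. Let $\mc S$ be the set of measurable $f\ge\ul v$ such that
\begin{equation}\label{e:S}
 \sum_{t=1}^n\beta^t\E'g_t+\beta^n\E'f_n\le H(\mb P')+C(1+H_0)
\end{equation}
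for all $n\ge0$ and all $\mb P'\in\mc P$ whose density depends only on $X_0,\dots,X_n$. We have $\ul v\in\mc S$, since the left-hand side is then $G(\mb P')$.

Let $f\in\mc S$. Take $n=0$ and a density proportional to $e^{(f_0\wedge K)/C}$. Then (\ref{e:S}) gives $N_C(f\wedge K)\le C$. Letting $K\to\infty$ gives $N_C(f)\le C$, so $f\in L^{\phi_1}$.

We claim that $\T f\in\mc S$. Clearly $\T f\ge\ul v$. Fix $n$ and $\mb P'$ as in (\ref{e:S}). For $K\geq1$, put $Y=f_{n+1}+g_{n+1}$ and $B_K=\E_ne^{Y\wedge K}$. Let $M=e^{Y\wedge K}/B_K$ if $B_K\ge1/K$, and $M=1$ otherwise. Applying (\ref{e:S}) at date $n+1$ to the law $M\mb P'\in\mc P$ gives
\[
 \sum_{t=1}^n\beta^t\E'g_t+\beta^{n+1}\E'\big[\E_n[M(Y-\log M)]\big]\le H(\mb P')+C(1+H_0).
\]
The inner expectation is at least $\log B_K$ when $B_K\ge1/K$, and it is always at least $\E_n[Y\wedge0]$. Its lower limit as $K\to\infty$ is therefore at least $\T f(X_n)/\beta$. Fatou's lemma proves the claim.

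The iterates $\T^n\ul v$ thus increase and satisfy $N_C\le C$. Their limit is a solution in $L^{\phi_1}$. The statements about $\Theta$ follow because $H(\mb P')\ge0$.

(ii) Fix $b>1/(1-\Theta)$, and put $s=1/b$ and $\zeta=1-s>\Theta$. By (i), the recursion with $g/\zeta$ in place of $g$ has a solution $\hat v\in L^{\phi_1}$. Let $w=\zeta\hat v$. H\"older's inequality gives
\[
 \T f(X_0)\le w_0+\beta s\log\E_0e^{(f_1-w_1)/s}.
\]
So $w$ is a supersolution, and (\ref{e:gain}) holds with $s'=\beta s$ and $C=0$. By Lemma \ref{l:lower} there is a smallest solution $v$, and $\ul v\le v\le w$. Hence $v+\mc V_b\subset w+\mc V_b$. Proposition \ref{p:verify} shows that $v$ attracts this set.

For $h\ge0$, Jensen's inequality gives $\T(v+h)\ge v+\mb D_vh$. By induction, $0\le\mb D_v^nh\le\T^n(v+h)-v$. The right-hand side tends to zero geometrically, uniformly over small $\|h\|$. So $v$ is stable.

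Let $\hat m$ be the density of $\hat v$ in its own recursion, and put $k=w-v\ge0$. By (\ref{e:m}),
\[
 s\log m_1+k_1=k_0/\beta+\zeta\log(\hat m_1/m_1)\le k_0/\beta+\zeta(\hat m_1/m_1-1).
\]
Multiply by $\beta m_1$ and take expectations given $X_0$ to get $s\beta e_v+\mb D_vk\le k$. Iterating shows that the discounted entropy is at most $k/s$, which is finite.

Finally, let $v'\in L^{\phi_1}$ be a different solution, and put $d=v'-v\ge0$. Define $\mb P'$ and $L_n$ from its density. We have $-d_0=\beta\log\E'_0e^{-d_1}$, so Jensen's inequality gives $d\le\mb D_{v'}^nd$ for all $n$. Thus $v'$ is not stable. The entropy inequality gives
\[
 d_0\le\beta^n\E'_0d_n\le\|d\|\big(\beta^n\E'_0L_n+\beta^n\log\E_0e^{d_n/\|d\|}\big).
\]
The second term in parentheses is non-negative with mean at most $\beta^n\log2$, so it tends to zero almost surely. If the discounted entropy $\sum_t\beta^t\E'_0[L_t-L_{t-1}]$ were almost surely finite, the first term would tend to zero by Kronecker's lemma. That would give $d=0$, a contradiction.
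\end{proof}

\subsection{Proof for Section \ref{s:learn}}

\begin{proof}[Proof of Theorem \ref{t:learn}]
Each $\mc R_k$ is monotone and convex, so $\T$ is monotone and convex. For $k\in[0,1]$ we have $\mc R_0\le\mc R_k\le\mc R_1$. Both indices in (\ref{e:learn}) lie in $[0,1]$. Iterated expectations therefore give (\ref{e:sandwich}) with $X_t=\hat\xi_t$. Apply Corollary \ref{c:moment}. Under (\ref{e:thin}) we may take $a$ arbitrarily large, and $v\ge\ul v\in E^{\phi_1}$.
\end{proof}

\subsection{Proofs for Section \ref{s:ez}}

Put $k=-\kappa>0$, $h=\iota^{1/k}$, $\delta=\beta\lambda^{1/\kappa}$ and $w=he^v/(1-\beta)$. Then (\ref{e:ez}) takes the form used by \citet{HS2012}:
\begin{equation}\label{e:w}
 w=\Psi_\delta w:=h+\delta\,(\tilde Qw^{-k})^{-1/k}.
\end{equation}
The map $\Psi_\delta$ is monotone in $w$ and in $\delta$, and $h$ does not depend on $\beta$.

\begin{proof}[Proof of Proposition \ref{p:ezcounter}]
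The states are $(n,i)$ with $n\ge0$ and $i\in\{0,1\}$. Let $p=\beta^k$. From $(n,0)$, move to $(n+1,0)$ with probability $p$, and otherwise to $(n,1)$. From $(n,1)$, move to $(0,0)$. This chain is irreducible, and its stationary distribution decays geometrically in $n$.

Put $h(n,0)=(n+1)^{-2}$, $h(n,1)=(n+1)^{2/k}$ and $C_t^{1-\rho}=h(X_t)$. Then $C_t^{1-\gamma}=h_t^{-k}$. So $\iota=h^k$ is an eigenfunction with $\lambda=1$, and $\tilde Q=Q$. With $c=(1-p)/p$, equation (\ref{e:w}) reads
\begin{align*}
 w(n,0)&=(n+1)^{-2}+\big(w(n+1,0)^{-k}+c\,w(n,1)^{-k}\big)^{-1/k},\\
 w(n,1)&=(n+1)^{2/k}+\beta w(0,0).
\end{align*}
Let $s_n=\sum_{j\ge n}(j+1)^{-2}$. For $\tau>0$, define
\begin{align*}
 \ul w(n,0)&=(\tau^{-k}+cs_n)^{-1/k},&\ul w(n,1)&=(n+1)^{2/k},\\
 \bar w(n,0)&=\tau+s_n,&\bar w(n,1)&=(n+1)^{2/k}+\beta(\tau+s_0).
\end{align*}
Substitution shows that $\ul w\le\Psi_\beta\ul w\le\Psi_\beta\bar w\le\bar w$. Monotone iteration gives a solution between $\ul w$ and $\bar w$, and it satisfies $w(n,0)\to\tau$. Different values of $\tau$ thus give different solutions. Both $\log w$ and $\log h$ are $O(\log(n+2))$, so they belong to every $\tilde E^{\phi_r}$.
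\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ez}]
By (\ref{e:ezA}), $h$ and $1/h$ have all moments under $\tilde\mu$.

(i) Let $w$ solve (\ref{e:w}). Then $w\ge h$, so $w^{-k}$ is integrable and $w>h$. Also $w^{-k}<\delta^{-k}\tilde Qw^{-k}$, and integration gives $\delta<1$.

Conversely, let $\delta<1$. The function $\bar w=\sum_{n\geq0}\delta^n\tilde Q^nh$ has all moments, and $\Psi_\delta\bar w\le\bar w$ by Jensen's inequality. So $\Psi_\delta^nh$ increases to a solution $w^\delta$, by dominated convergence. It is the smallest solution, and it is non-decreasing in $\delta$.

For any solution $w$, put $m_{t+1}=w_{t+1}^{-k}/\tilde\E_tw_{t+1}^{-k}$, $M_n=m_1\cdots m_n$ and $M_0=1$. Equation (\ref{e:w}) says that $w_t=h_t+\delta m_{t+1}^{1/k}w_{t+1}$. Hence
\begin{equation}\label{e:path}
 w_0=\sum_{t<n}\delta^tM_t^{1/k}h_t+\delta^nM_n^{1/k}w_n .
\end{equation}
Under $\tilde{\mb P}$ the positive martingale $M$ has bounded paths, and $\delta^nw_n\to0$ in probability. Therefore
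\[
 w_0\le\Big(\sup_tM_t\Big)^{1/k}\sum_{t\geq 0}\delta^th_t .
\]
Given $X_0$, each of the events $\{\sup_tM_t>3\}$ and $\{\sum_t\delta^th_t>3\bar w_0\}$ has probability at most $1/3$, by the maximal and Markov inequalities. It follows that $h\le w\le3^{1+1/k}\bar w$. So $\log w\in\tilde E^{\phi_1}$, and hence $v\in\tilde E^{\phi_1}$.

\emph{Comparing two solutions.} Let $\delta\le\delta'<1$, and let $w$ and $w'$ be solutions for $\delta$ and $\delta'$. Define $m'$ from $w'$ as above. Let $\mb P'$ and $L_n$ be as in Lemma \ref{l:lr}, with $\tilde{\mb P}$ as the reference law. By that lemma and (i), $\mb P'$-almost surely, for each integer $l\ge1$ and all large $n$,
\[
 |\log w_n|+|\log w'_n|\le(L_n+2\log n)/l .
\]
By (\ref{e:path}), $L_n/k\le n\log(1/\delta')+\log w'_0-\log w'_n$. Letting $l\to\infty$ gives, $\mb P'$-almost surely,
\begin{equation}\label{e:linear}
 \limsup_n L_n/n\le k\log(1/\delta')\qquad\text{and}\qquad\log(w_n/w'_n)=o(n).
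\end{equation}
Put $y_t=(w_t/w'_t)^{-k}$. By the definition of $m'$ and (\ref{e:w}),
\begin{equation}\label{e:drift}
 \E'_ty_{t+1}=\frac{\tilde\E_tw_{t+1}^{-k}}{\tilde\E_t(w'_{t+1})^{-k}}
 =\Big(\frac{\delta}{\delta'}\Big)^k\Big(\frac{1-h_t/w_t}{1-h_t/w'_t}\Big)^{-k}y_t .
\end{equation}

(ii) Let $\delta<\delta'$ and $\varrho=(\delta/\delta')^k<1$. By (\ref{e:drift}), $\E'_ty_{t+1}\le\varrho y_t$ whenever $y_t<1$. Let $\tau=\inf\{t\geq0:y_t\ge1\}$. Conditionally on $X_0$, the process $\varrho^{-(t\wedge\tau)}y_{t\wedge\tau}$ is a positive supermartingale, so it has a finite limit. On $\{\tau=\infty\}$ this would give $y_t=O(\varrho^t)$, contrary to (\ref{e:linear}). Hence $\tau<\infty$ almost surely. Fatou's lemma gives $y_0\ge\E'_0[\varrho^{-\tau}y_\tau]\ge1$, that is, $w\le w'$.

Every solution $w$ for $\delta$ therefore satisfies $w^\delta\le w\le w^{\delta'}$ for all $\delta'\in(\delta,1)$. The function $\delta\mapsto\int\log w^\delta\,\dd\tilde\mu$ is finite and non-decreasing, so it has at most countably many discontinuities. At each point of continuity, $w=w^\delta$.

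(iii) Take $\delta'=\delta$ and $w'=w^\delta\le w$. Let $\tilde Q^j$ have norm $K$ from $L^2$ to $L^q$, and put $A=\{w>Rh\}$. By H\"older's inequality, the operator $\ind_A\tilde Q^j$ has norm at most $K\tilde\mu(A)^{1/2-1/q}$ on $L^2$. Fix $0<\varrho<\delta^{kj}$, and choose $R$ so large that this norm is at most $\varrho$. Then, for $n\geq i_0$,
\[
 \tilde{\mb P}(X_{ij}\in A\text{ for }i_0\le i\le n)\le\varrho^{n-i_0}.
\]
Apply Lemma \ref{l:lr} with $Z_{nj}$ equal to $\varrho^{i_0-n}$ times the indicator of this event, and $Z_t=0$ at other dates. On the event that $X_{ij}\in A$ for all $i\ge i_0$, we obtain
\[
 \liminf_n\frac{L_{nj}}{nj}\ge\frac{\log(1/\varrho)}{j}>k\log(1/\delta),
\]
contrary to (\ref{e:linear}). So $\mb P'$-almost surely, $w_t\le Rh_t$ at infinitely many dates.

By (\ref{e:drift}), $y_t\in(0,1]$ is a supermartingale. Thus $y_t$ converges and $y_t-\E'_ty_{t+1}\to0$, almost surely. Put $z_t=w_t/w'_t\ge1$. At a date with $w_t\le Rh_t$, we have $y_t\ge R^{-k}$ and
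\[
 \frac{1-h_t/w_t}{1-h_t/w'_t}\ge1+\frac{h_t}{w_t}(z_t-1)\ge1+\frac{z_t-1}{R}.
\]
Together with (\ref{e:drift}), this forces $z_t\to1$ along these dates. Hence $\lim_ty_t=1$ and $y_0\ge\E'_0\lim_ty_t=1$. Therefore $w=w^\delta$.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{2pt}

\bibitem[Bansal and Yaron(2004)]{BY}
Bansal, R. and A. Yaron (2004). Risks for the long run: A potential resolution of asset pricing puzzles. \emph{Journal of Finance} 59, 1481--1509.

\bibitem[Bidder and Smith(2018)]{Bidder}
Bidder, R. and M. Smith (2018). Doubts and variability: A robust perspective on exotic consumption series. \emph{Journal of Economic Theory} 175, 689--712.

\bibitem[Borovi\v{c}ka and Stachurski(2020)]{BS}
Borovi\v{c}ka, J. and J. Stachurski (2020). Necessary and sufficient conditions for existence and uniqueness of recursive utilities. \emph{Journal of Finance} 75, 1457--1493.

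\bibitem[Christensen(2022)]{C}
Christensen, T. M. (2022). Existence and uniqueness of recursive utilities without boundedness. \emph{Journal of Economic Theory} 200, 105413. Numbering follows arXiv:2008.00963.

\bibitem[Du(1990)]{Du}
Du, Y. (1990). Fixed points of increasing operators in ordered Banach spaces and applications. \emph{Applicable Analysis} 38, 1--20.

\bibitem[Dupuis and Ellis(1997)]{DE}
Dupuis, P. and R. S. Ellis (1997). \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley.

\bibitem[Earle and Hamilton(1970)]{EH}
Earle, C. J. and R. S. Hamilton (1970). A fixed point theorem for holomorphic mappings. \emph{Proceedings of Symposia in Pure Mathematics} 16, 61--65.

\bibitem[Epstein and Zin(1989)]{EZ}
Epstein, L. G. and S. E. Zin (1989). Substitution, risk aversion, and the temporal behavior of consumption and asset returns: A theoretical framework. \emph{Econometrica} 57, 937--969.

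\bibitem[Hansen and Sargent(1995)]{HS1995}
Hansen, L. P. and T. J. Sargent (1995). Discounted linear exponential quadratic Gaussian control. \emph{IEEE Transactions on Automatic Control} 40, 968--971.

\bibitem[Hansen and Sargent(2007)]{HS2007}
Hansen, L. P. and T. J. Sargent (2007). Recursive robust estimation and control without commitment. \emph{Journal of Economic Theory} 136, 1--27.

\bibitem[Hansen and Sargent(2008)]{HS2008}
Hansen, L. P. and T. J. Sargent (2008). \emph{Robustness}. Princeton University Press.

\bibitem[Hansen et al.(2006)]{HSTW}
Hansen, L. P., T. J. Sargent, G. Turmuhambetova, and N. Williams (2006). Robust control and model misspecification. \emph{Journal of Economic Theory} 128, 45--90.

\bibitem[Hansen and Scheinkman(2012)]{HS2012}
Hansen, L. P. and J. A. Scheinkman (2012). Recursive utility in a Markov environment with stochastic growth. \emph{Proceedings of the National Academy of Sciences} 109, 11967--11972.

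\bibitem[Ju and Miao(2012)]{JM}
Ju, N. and J. Miao (2012). Ambiguity, learning, and asset returns. \emph{Econometrica} 80, 559--591.

\bibitem[Klibanoff et al.(2009)]{KMM}
Klibanoff, P., M. Marinacci, and S. Mukerji (2009). Recursive smooth ambiguity preferences. \emph{Journal of Economic Theory} 144, 930--976.

\bibitem[Marinacci and Montrucchio(2010)]{MM}
Marinacci, M. and L. Montrucchio (2010). Unique solutions for stochastic recursive utilities. \emph{Journal of Economic Theory} 145, 1776--1804.

\bibitem[Montrucchio and Stanca(2026)]{MS}
Montrucchio, L. and L. Stanca (2026). Uniqueness of recursive utility with unbounded consumption and non-expected utility. arXiv:2610.03157.

\bibitem[Nelson(1973)]{Nelson}
Nelson, E. (1973). The free Markoff field. \emph{Journal of Functional Analysis} 12, 211--227.

\bibitem[O'Neil(2020)]{ONeil}
O'Neil, F. (2020). Existence and uniqueness of recursive utility models in $L_p$. arXiv:2005.07067.

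\bibitem[Pohl et al.(2024)]{PSW}
Pohl, W., K. Schmedders, and O. Wilms (2024). Existence of the wealth-consumption ratio in asset pricing models with recursive preferences. \emph{Review of Financial Studies} 37, 989--1028.

\bibitem[Quinn and Verbitsky(2017)]{QV}
Quinn, S. and I. E. Verbitsky (2017). A sublinear version of Schur's lemma and elliptic PDE. arXiv:1702.02682.

\bibitem[Stachurski et al.(2022)]{SWZ}
Stachurski, J., O. Wilms, and J. Zhang (2022). Unique solutions to power-transformed affine systems. arXiv:2212.00275.

\bibitem[Wachter(2013)]{Wachter}
Wachter, J. A. (2013). Can time-varying risk of rare disasters explain aggregate stock market volatility? \emph{Journal of Finance} 68, 987--1035.

\end{thebibliography}

\end{document}
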